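\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\newtheorem{proA}[thmA]{Proposition}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OK}{\mathcal{O}_{\mathcal{K}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

\title{Multi-variable admissible distributions via triangular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukunaga and Ochiai extended the theory of Amice--V\'elu and Vishik to several variables. They identified power series of logarithmic order, projective systems with controlled denominators and admissible distributions, and they compared the integral structures of these spaces. We give a short, self-contained proof of their main theorems, including the versions over Banach spaces and deformation rings. Each of the two isomorphisms comes from an explicit triangular change of basis, so no induction on the number of variables is needed. The proof also improves the constants.
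\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be a prime, let $\K$ be a complete subfield of $\mathbb{C}_p$ with ring of integers $\OK$, and normalize the valuation by $\ord_p(p)=1$. In the ordinary case, a $p$-adic $L$-function is expected to be a bounded measure. In the non-ordinary case, its approximations of finite level have growing denominators, and one needs a theorem which assembles them into a single function. For one variable, this is the theory of Amice--V\'elu \cite{AV} and Vishik \cite{Vi}. Fukunaga and Ochiai \cite{FO} established a theory for several variables, each with its own order of growth. The purpose of this article is to give a simpler proof of their main results.

We begin with the notation needed for the statements. Fix $k\geq 1$, $h\in\mathbb{R}_{\geq0}^k$ and $d,e\in\Z^k$ with $d\leq e$. Inequalities, products and functions of $k$-tuples are taken componentwise, and $\langle\ ,\ \rangle$ is the standard inner product. We put $[d,e]=\{i\in\Z^k\mid d\leq i\leq e\}$ and $[i]=[i,i]$, and we use the multi-index notation $|h|=\sum_t h_t$, $x^i=\prod_t x_t^{i_t}$ and $\binom ji=\prod_t\binom{j_t}{i_t}$.

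Let $M$ be a $\K$-Banach space with valuation $v$. For an integer $n\geq0$, let $\ell(n)$ be the least $m\geq0$ with $n<p^m$. Writing $X=(X_1,\dots,X_k)$, we denote by $\HH_h(M)$ the space of series $f=\sum_{n\in\Z_{\geq0}^k}a_nX^n$ with $a_n\in M$ and
\[
v_\HH(f):=\inf_n\{v(a_n)+\langle h,\ell(n)\rangle\}>-\infty .
\]
For $h=0$ we write $\Lambda(M)$ and $v(f)$ in place of $\HH_0(M)$ and $v_\HH(f)$. Each $\HH_h(M)$ is a module over $\Lambda(\K)=\OK[[X]]\otimes_{\OK}\K$.

Let $u_1,\dots,u_k$ be topological generators of the factors of $\Gamma=(1+2p\Z_p)^k$. For $m\in\Z_{\geq0}^k$, let $(\Omega_m)=(\Omega_m^{[d,e]})$ be the ideal generated by the polynomials
\[
\Omega_{m_t}(X_t)=\prod_{i=d_t}^{e_t}\bigl((1+X_t)^{p^{m_t}}-u_t^{ip^{m_t}}\bigr)\qquad(1\leq t\leq k).
\]
The valuation $v(s_m)$ of a class $s_m\in\Lambda(M)/(\Omega_m)\Lambda(M)$ is the largest valuation of a lift $\tilde s_m\in\Lambda(M)$. We will see that this maximum exists. Put
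\[
J_h^{[d,e]}(M)=\Bigl\{s\in\varprojlim_m\Lambda(M)/(\Omega_m)\Lambda(M)\ \Big|\ v_J(s):=\inf_m\{v(s_m)+\langle h,m\rangle\}>-\infty\Bigr\}.
\]
The four results below carry the same letters as in \cite{FO}. The first two characterize and construct elements of $\HH_h(M)$.

\begin{thmA}\label{A}
Let $f\in\HH_h(M)$. If $f(u_1^{i_1}\epsilon_1-1,\dots,u_k^{i_k}\epsilon_k-1)=0$ for all $i\in[d,d+\lfloor h\rfloor]$ and all $p$-power roots of unity $\epsilon_1,\dots,\epsilon_k$, then $f=0$.
\end{thmA}

\begin{thmA}\label{B}
Suppose that $e-d\geq\lfloor h\rfloor$. For each $s\in J_h^{[d,e]}(M)$ there is a unique $f_s\in\HH_h(M)$ such that $f_s-\tilde s_m\in(\Omega_m)\HH_h(M)$ for all $m$. The map $s\mapsto f_s$ is an isomorphism $J_h^{[d,e]}(M)\to\HH_h(M)$ of $\Lambda(\K)$-modules, and
\[
v_J(s)-|h|\leq v_\HH(f_s)\leq v_J(s)+\sum_{t=1}^k\alpha(h_t,e_t-d_t+1),
\]
where, for real numbers $h\geq 0$ and $r\geq1$, we set
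\[
\alpha(h,r)=\max_{y\geq r}\Bigl\{h\Bigl(1+\frac{\log y}{\log p}\Bigr)-\frac{y-r}{p-1}\Bigr\}.
\]
\end{thmA}

The next result glues projective systems of different weights. Put
\[
c=\sum_{t=1}^k\bigl((e_t-d_t)\ord_p(2p)+\ord_p((e_t-d_t)!)\bigr).
\]

\begin{proA}\label{C}
For each $i\in[d,e]$, let $s^{[i]}\in J_h^{[i]}(M)$ and choose lifts $\tilde s_m^{[i]}$. Suppose that there is $\eta\in\mathbb R$ such that, for all $m$ and all $0\leq j\leq e-d$, the element
\[
\theta_{m,j}=\sum_{0\leq i\leq j}(-1)^{|j-i|}\binom ji\tilde s_m^{[d+i]}
\]
satisfies $v(\theta_{m,j})\geq\langle j-h,m\rangle-\eta$. Then there is a unique $s\in J_h^{[d,e]}(M)$ which projects to $s^{[i]}$ for every $i$, and $v_J(s)\geq-c-\eta$.
\end{proA}

We turn to distributions. Put $\Gamma^{p^m}=\prod_t(1+2p^{m_t+1}\Z_p)$. Let $C_m^{[d,e]}$ be the space of functions $\Gamma\to\K$ which are linear combinations of the $x^i$, $i\in[d,e]$, on each coset of $\Gamma^{p^m}$. Let $C^{[d,e]}=\bigcup_mC_m^{[d,e]}$. The space $\DD_h^{[d,e]}(\Gamma,M)$ of admissible distributions consists of the $\K$-linear maps $\mu:C^{[d,e]}\to M$ with
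\[
v_\DD(\mu):=\inf_{\substack{m\in\Z_{\geq0}^k,\ a\in\Gamma\\0\leq j\leq e-d}}\Bigl\{v\Bigl(\int_{a\Gamma^{p^m}}(x-a)^jx^d\,d\mu\Bigr)+\langle h-j,m\rangle\Bigr\}>-\infty .
\]
As usual, $\Lambda(\K)$ is viewed as the algebra of bounded measures on $\Gamma$, with $1+X_t$ the Dirac measure at $u_t$, and it acts on distributions by convolution. An \emph{arithmetic character} of weight $i$ and level $m$ is a character $\kappa(x)=x^i\phi(x)$ with $\phi:\Gamma/\Gamma^{p^m}\to\overline\K^\times$. For a series $f$, we put $\kappa(f)=f(\kappa(u_1)-1,\dots,\kappa(u_k)-1)$.

\begin{thmA}\label{D}
There is a unique isomorphism $J_h^{[d,e]}(M)\to\DD_h^{[d,e]}(\Gamma,M)$, $s\mapsto\mu_s$, of $\Lambda(\K)$-modules such that
\begin{equation}\label{interp}
\int_\Gamma\kappa\,d\mu_s=\kappa(\tilde s_m)
\end{equation}
for every $m$ and every arithmetic character $\kappa$ of level $m$ and weight in $[d,e]$. Moreover,
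\[
v_J(s)\leq v_\DD(\mu_s)\leq v_J(s)+c .
\]
\end{thmA}

In \S\ref{sec:def} we extend these four results to deformation rings, as in \cite[\S5]{FO}. The application to Rankin--Selberg $L$-series in \cite[\S6]{FO} requires additional computations with modular forms, which we do not revisit.

\begin{rem}
These statements contain Theorems A, B, D and Proposition C of \cite{FO}, together with their versions over a Banach space in \cite[\S4]{FO}.
\begin{enumerate}
\item We have identified the group $\Gamma$ of \cite{FO} with $(1+2p\Z_p)^k$ through the given characters. The module called $I_h^{[d,e]}(M)$ there is $J_h^{[d,e]}(M)$ written in terms of $\Gamma$, and its integral structure is $\{s\mid v_J(s)\geq0\}$.
\item Put $r=e-d+1$. For $h_t>0$, the $t$-th variable contributes
\[
-\Bigl\lfloor\max\Bigl\{h_t,\frac p{p-1}\Bigr\}\Bigr\rfloor-1\qquad\text{and}\qquad\Bigl\lfloor\frac{r_t}{p-1}+\max\{0,\sigma_t\}\Bigr\rfloor+1
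\]
to the two constants of \cite[Theorem B]{FO}, where
\[
\sigma_t=h_t-\frac{h_t}{\log p}\Bigl(1+\log\frac{\log p}{(p-1)h_t}\Bigr).
\]
The first is smaller than $-h_t$. The second is larger than $\alpha(h_t,r_t)$, because the function defining $\alpha(h_t,r_t)$ has maximum $r_t/(p-1)+\sigma_t$ on $y>0$, attained at $y=(p-1)h_t/\log p$. For $h_t=0$ the contributions are zero, both there and here.
\item The constant used in place of $c$ in \cite{FO} is the sum of $\ord_p((e_t-d_t)!)+2(e_t-d_t)+\lfloor r_t/(p-1)\rfloor+1$ over the $t$ with $d_t<e_t$. It exceeds $c$ unless $d=e$. In Theorem \ref{D}, $c$ is the best constant independent of $h$ (Remark \ref{sharp}).
\end{enumerate}
\end{rem}

\begin{rem}
We describe the method and its relation to earlier work.
\begin{enumerate}
\item The proof in \cite{FO} first develops the one-variable theory over a Banach space. This involves Weierstrass division and preparation, the growth of $\log(1+X)$, and a comparison of $v_\HH$ with Gauss norms taken from \cite{Co}. It then proceeds by induction on $k$, using base change and isomorphisms such as $J_h\simeq J_{h_k}(J_{h'})$. We need none of these. Theorems \ref{A} and \ref{B} come from expanding a series in the polynomials $X^n\Omega_m$, and Theorem \ref{D} comes from diagonalizing a finite pairing. In both cases the basis for $k$ variables is the product of bases for one variable.
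\item In one variable, results like Theorem \ref{B} and Proposition \ref{C} appear in \cite{AV}, \cite[\S1.2]{PR} and \cite[Lemmas 2.2 and 2.3]{BL}. For $k=1$, $p$ odd and $e-d<p$, the constant $c$ in Proposition \ref{C} can also be extracted from \cite[Lemma 2.4]{GL}. In \cite{FO}, Proposition \ref{C} is proved by substituting a logarithm into an interpolation polynomial, and this gluing is an input to Theorem \ref{D}. We deduce Proposition \ref{C} from Theorem \ref{D} by the binomial theorem.
\item The tools are classical. Newton interpolation bases in $p$-adic analysis go back to Amice \cite{Am}. Loeffler \cite{Lo} used products of one-variable Banach bases for distributions with all $h_t<1$. The orthogonality in Lemma \ref{dual} is the duality behind $q$-Mahler expansions \cite{Con}, and it is stated in the proof of \cite[Theorem 2.2]{CCW}. A pair of inverse triangular matrices is used in \cite[\S5]{CCW} to identify a projective limit with a ring of integral power series. What we add is the use of a weight $\psi$ for which the change of basis is an isometry for every growth $h$ allowed in Theorem \ref{B}, and the application of the $q$-duality on each coset of $\Gamma^{p^m}$.
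\end{enumerate}
\end{rem}

\section{Preparation on polynomials and characters}\label{sec:prep}

From now on we put $r=e-d+1\in\Z_{\geq1}^k$. The condition $e-d\geq\lfloor h\rfloor$ means that $h_t<r_t$ for every $t$.

We use the following linear algebra without further mention. Polynomials over $\Z_p$ of degrees $0,\dots,N-1$ with unit leading coefficients form a $\Z_p$-basis of the polynomials of degree $<N$. Products of such bases in separate variables are again bases. If $L$ is a free $\Z_p$-module of finite rank, the least valuation of the coordinates of an element of $L\otimes M$ does not depend on the basis of $L$. Neither does the least valuation of the values of a linear map $L\to M$ on a basis.

Let $f\in\HH_h(M)$, and let $z\in\overline\K^k$ satisfy $\ord_p(z_t)>0$ for all $t$. Since $\ell$ grows logarithmically, $f(z)$ converges in $M\otimes_\K\K(z)$, which is a finite direct sum of copies of $M$. We have $(gf)(z)=g(z)f(z)$ for $g\in\Lambda(\K)$.

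The polynomial $\Omega_{m_t}(X_t)$ is monic of degree $r_tp^{m_t}$. Its roots are the numbers $u_t^i\epsilon-1$ with $d_t\leq i\leq e_t$ and $\epsilon^{p^{m_t}}=1$. They are distinct because $u_t$ has infinite order. Let $Z_m\subset\overline\K^k$ be the product of these $k$ sets of roots. We call a polynomial \emph{$m$-reduced} if its degree in $X_t$ is less than $r_tp^{m_t}$ for every $t$. Applying the Vandermonde determinant in each variable shows that
\begin{equation}\label{grid}
\text{an $m$-reduced polynomial over $M$ which vanishes on $Z_m$ is zero.}
\end{equation}

The map $\kappa\mapsto(\kappa(u_t)-1)_t$ is a bijection from the arithmetic characters of level $m$ and weight in $[d,e]$ onto $Z_m$. The monomials $x^i$ are linearly independent on every coset of $\Gamma^{p^m}$, so $C_m^{[d,e]}=\bigoplus_{i\in[d,e]}C_m^{[i]}$. By Fourier inversion on $\Gamma/\Gamma^{p^m}$, these characters form a basis of $C_m^{[d,e]}\otimes_\K\overline\K$. Hence a linear map $C_m^{[d,e]}\to M$, extended $\overline\K$-linearly, is determined by its values on them.

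Finally, a polynomial $g=\sum_n g_n(1+X)^n$ over $M$ is a finite sum of Dirac measures:
\[
\int_\Gamma F\,dg=\sum_nF(u_1^{n_1},\dots,u_k^{n_k})\,g_n .
\]
We have $\min_n v(g_n)=v(g)$, and $\int_\Gamma\kappa\,dg=\kappa(g)$ for every arithmetic character $\kappa$.

\section{One-variable triangular bases}\label{sec:one}

In this section $k=1$, and the space $M$ plays no role.

\subsection{A basis for power series}
Let $\lambda(n)$ be the least $m\geq0$ with $n<rp^m$. List the elements of $\bigcup_mZ_m$ as $z_0,z_1,\dots$ so that $Z_m=\{z_i\mid i<rp^m\}$ for all $m$. Then $z_i+1$ is a power of $u$ times a root of unity of order $p^{\lambda(i)}$. With Euler's function $\varphi$, it follows that
\[
\ord_p(z_i)\geq\tau_i:=1/\varphi(p^{\lambda(i)}),\qquad \tau_0\geq\tau_1\geq\cdots .
\]
We define the increasing function
\[
\psi(n)=(\tau_0+\dots+\tau_{n-1})/r .
\]
Exactly $r\varphi(p^m)$ integers $i\geq 0$ have $\lambda(i)=m$. Therefore $\psi(0)=0$, $\psi(rp^m)=m+1$, and $\psi$ is linear between these points. This gives the first of the following estimates, and the second is clear from the definitions:
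\begin{equation}\label{compare}
\lambda(n)\leq\psi(n)<\lambda(n)+1,\qquad\lambda(n)\leq\ell(n)\leq\lambda(n)+\ell(r).
\end{equation}

We call a sequence $(Q_n)_{n\geq0}$ in $\Z_p[X]$ \emph{adapted} if $Q_n=\prod_{i<n}(X-z_{n,i})$, where each $z_{n,i}$ is either $z_i$ or $0$. The main example is
\[
P_n=X^n\quad(n<r),\qquad P_n=X^{n-rp^m}\Omega_m(X)\quad(rp^m\leq n<rp^{m+1}).
\]
Note that $\Omega_m$ divides $P_n$ whenever $\lambda(n)>m$.

\begin{lem}\label{matrix}
Let $(Q_n)$ be adapted, and write $Q_n=\sum_{j\leq n}A_{jn}X^j$ and $X^n=\sum_{j\leq n}B_{jn}Q_j$. Then $\ord_p(A_{jn})$ and $\ord_p(B_{jn})$ are at least $r(\psi(n)-\psi(j))$.
\end{lem}

\begin{proof}
Up to sign, $A_{jn}$ is a sum of products of $n-j$ of the $z_{n,i}$. Each product has valuation at least $\tau_j+\dots+\tau_{n-1}=r(\psi(n)-\psi(j))$. The bound for $B_{jn}$ follows by induction on $n$, since $B_{nn}=1$ and $B_{jn}=-\sum_{j\leq i<n}B_{ji}A_{in}$ for $j<n$.
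\end{proof}

The next lemma is needed only for the explicit upper bound in Theorem \ref{B}.

\begin{lem}\label{numerical}
If $0\leq h<r$ and $0\leq j\leq n$, then
\[
h(\ell(n)-\lambda(j))-r(\psi(n)-\psi(j))\leq\alpha(h,r).
\]
\end{lem}

\begin{proof}
Put $m=\lambda(j)$. If $n<rp^m$, then $\ell(n)-m\leq1+\log r/\log p$, and we take $y=r$ in the definition of $\alpha$. Otherwise write $n=yp^{m+i}$ with $i\in\Z_{\geq0}$ and $r\leq y<rp$. Since $\psi(j)<m+1$, we have
\[
\ell(n)-m\leq i+1+\frac{\log y}{\log p},\qquad r(\psi(n)-\psi(j))\geq ri+\frac{y-r}{p-1}.
\]
The claim follows because $hi\leq ri$.
\end{proof}

\subsection{Dual bases at a finite level}
Fix $m\geq0$. Put $q=u^{p^m}$, $T=u^{-d}(1+X)$ and $N_j(Y)=\prod_{i=0}^{j-1}(Y-q^i)$. For $0\leq n<p^m$ and $0\leq j<r$, define a polynomial and a function by
\[
E_{n,j}=T^nN_j(T^{p^m}),\qquad F_{n,j}(x)=p^{-mj}N_j(u^{-n}x)\,x^d\,1_{u^n\Gamma^{p^m}}(x).
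\]

\begin{lem}\label{dual}
\begin{enumerate}
\item The $E_{n,j}$ form a $\Z_p$-basis of the $m$-reduced polynomials over $\Z_p$.
\item For any $a\in u^n\Gamma^{p^m}$, the $F_{n,j}$ with $0\leq j<r$ form a basis of the $\Z_p$-module spanned by the functions $p^{-mj}(x-a)^jx^d\,1_{a\Gamma^{p^m}}$ with $0\leq j<r$.
\item The integral $\int_\Gamma F_{n',j'}\,dE_{n,j}$ is zero unless $(n',j')=(n,j)$. In that case its valuation is $j\ord_p(2p)+\ord_p(j!)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polynomial $E_{n,j}$ has degree $n+jp^m$ and unit leading coefficient.

(2) With $y=(x-a)/p^m$, we have
\[
p^{-mj}N_j(u^{-n}x)=u^{-nj}\prod_{i<j}\bigl(y+p^{-m}(a-u^nq^i)\bigr).
\]
This lies in $\Z_p[y]$ and has degree $j$ and unit leading coefficient.

(3) Write $N_j=\sum_iN_{j,i}Y^i$. The measure $E_{n,j}$ has mass $N_{j,i}(u^nq^i)^{-d}$ at $u^nq^i$. So the integral vanishes if $n'\neq n$, and for $n'=n$ it is $p^{-mj'}$ times
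\[
\sum_{i\leq j}N_{j,i}N_{j'}(q^i)=\sum_{i,i'}N_{j,i}N_{j',i'}\,q^{ii'}.
\]
The left side vanishes for $j<j'$, and the right side is symmetric in $j$ and $j'$. Hence the sum vanishes for $j\neq j'$. For $j=j'$ it equals $N_j(q^j)$, which has valuation
\[
\sum_{i=1}^j\ord_p(q^i-1)=j(m+\ord_p(2p))+\ord_p(j!).\qedhere
\]
\end{proof}

\section{Proof of the main results over the multi-variable Iwasawa algebra}\label{sec:main}

Let $k$ be arbitrary. We apply \S\ref{sec:one} to each triple $(u_t,d_t,e_t)$. For a multi-index $n$, this gives $k$-tuples $\lambda(n)$ and $\psi(n)$. The symbols $P_n$, $Q_n$, $A_{jn}$, $B_{jn}$, $E_{n,j}$ and $F_{n,j}$ now denote the products over $t$ of the corresponding one-variable objects. For a family $b=(b_n)_{n\in\Z_{\geq0}^k}$ in $M$, put
\[
w(b)=\inf_n\{v(b_n)+\langle h,\psi(n)\rangle\},\qquad S_h=\{b\mid w(b)>-\infty\}.
\]
By \eqref{compare}, a series $\sum a_nX^n$ lies in $\HH_h(M)$ if and only if $a\in S_h$.

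\begin{lem}\label{expansion}
Suppose that $h_t<r_t$ for all $t$, and choose an adapted sequence in each variable. For $b\in S_h$, the sum $\sum b_nQ_n$ converges coefficientwise to a series $\sum a_nX^n$. This defines a bijection $S_h\to\HH_h(M)$, and we have $w(a)=w(b)$ and $b_j=\sum_{n\geq j}B_{jn}a_n$.
\end{lem}

\begin{proof}
Let $j\leq i\leq n$, and let $\gamma$ be any of $A_{jn}$, $B_{jn}$, $A_{ji}B_{in}$, $B_{ji}A_{in}$. Lemma \ref{matrix} gives $\ord_p(\gamma)\geq\langle r,\psi(n)-\psi(j)\rangle$, so
\[
v(\gamma b_n)+\langle h,\psi(j)\rangle\geq w(b)+\langle r-h,\psi(n)-\psi(j)\rangle .
\]
The last term is non-negative, and for fixed $j$ it tends to infinity with $|n|$. Thus the matrices $A$ and $B$ act on $S_h$ without decreasing $w$, and the double sums $A(Bb)$ and $B(Ab)$ may be rearranged. Since $A$ and $B$ are inverse triangular matrices, they define inverse isometries of $S_h$. Finally, $a=Ab$.
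\end{proof}

\begin{pro}\label{division}
Suppose that $h_t<r_t$ for all $t$, and let $f=\sum b_nP_n$ with $b\in S_h$. Then
\[
f_m=\sum_{\lambda(n)\leq m}b_nP_n
\]
is the unique $m$-reduced polynomial with $f-f_m\in(\Omega_m)\HH_h(M)$. If $h=0$, then $v(f_m)\geq v(f)$.
\end{pro}

\begin{proof}
Uniqueness follows from \eqref{grid}. For $h=0$ we have $v(f_m)\geq w(b)=v(f)$.

It remains to prove the congruence. Put $D_t=r_tp^{m_t}$, and let $U_t$ be the set of $n$ for which $t$ is the least index with $n_t\geq D_t$. The sets $U_t$ partition the indices omitted from $f_m$. An adapted sequence remains adapted when its roots $z_i$ with $i<D_t$ are replaced by $0$. Doing this in the $t$-th variable, we see from Lemma \ref{expansion} that
\[
\sum_{n\in U_t}b_n\,X_t^{D_t}P_n/\Omega_{m_t}(X_t)\in\HH_h(M).
\]
This series has the form $X_t^{D_t}g_t$, and $g_t\in\HH_h(M)$ because $\ell(i+D_t)-\ell(i)$ is bounded in $i$. Multiplication by a polynomial commutes with coefficientwise limits, so $f-f_m=\sum_t\Omega_{m_t}(X_t)g_t$.
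\end{proof}

The case $h=0$ applies to every $[d,e]$. It shows that each class in $\Lambda(M)/(\Omega_m)\Lambda(M)$ has a unique $m$-reduced lift, and that this lift has the largest valuation. We identify each class with this lift.

\begin{proof}[Proof of Theorem \ref{A}]
Take $e=d+\lfloor h\rfloor$ and write $f=\sum b_nP_n$ by Lemma \ref{expansion}. By Proposition \ref{division}, $f_m$ agrees with $f$ on $Z_m$, so $f_m=0$ by \eqref{grid}. As $m$ is arbitrary, all $b_n$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The $P_n$ with $\lambda(n)\leq m$ form a $\Z_p$-basis of the $m$-reduced polynomials, and all other $P_n$ lie in $(\Omega_m)$. So the transition maps of the projective system are truncations in this basis. Hence projective systems $s$ correspond bijectively to arbitrary families $b$ in $M$, through $s_m=\sum_{\lambda(n)\leq m}b_nP_n$. Since $v(s_m)=\min_{\lambda(n)\leq m}v(b_n)$, we have
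\begin{equation}\label{vJ}
v_J(s)=\inf_n\{v(b_n)+\langle h,\lambda(n)\rangle\}.
\end{equation}
By \eqref{compare}, $s\in J_h^{[d,e]}(M)$ if and only if $b\in S_h$.

Put $f_s=\sum b_nP_n=\sum a_nX^n$. By Lemma \ref{expansion}, $s\mapsto f_s$ is a bijection onto $\HH_h(M)$. By Proposition \ref{division}, $f_s$ is the only element of $\HH_h(M)$ which satisfies the required congruences. This characterization shows that the map is $\Lambda(\K)$-linear.

From \eqref{compare} and \eqref{vJ} we obtain the lower bound
\[
v_\HH(f_s)\geq w(a)-|h|=w(b)-|h|\geq v_J(s)-|h|.
\]
For $j\leq n$, Lemmas \ref{matrix} and \ref{numerical} give
\begin{align*}
v(B_{jn}a_n)+\langle h,\lambda(j)\rangle&\geq v_\HH(f_s)-\langle h,\ell(n)-\lambda(j)\rangle+\langle r,\psi(n)-\psi(j)\rangle\\
&\geq v_\HH(f_s)-\sum_t\alpha(h_t,r_t).
\end{align*}
The upper bound now follows from $b_j=\sum_{n\geq j}B_{jn}a_n$ and \eqref{vJ}.
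\end{proof}

In the rest of this section, no relation between $h$ and $e-d$ is assumed.

\begin{proof}[Proof of Theorem \ref{D}]
Fix $m$. By Lemma \ref{dual}(1), an $m$-reduced polynomial over $M$ is uniquely a sum $s_m=\sum b_{n,j}E_{n,j}$, and $v(s_m)=\min v(b_{n,j})$. Let $\mu_m:C_m^{[d,e]}\to M$ be integration against $s_m$. By Lemma \ref{dual}(2), the $F_{n,j}$ form a basis of $C_m^{[d,e]}$, and
\[
V_m:=\inf_{\substack{a\in\Gamma\\0\leq j\leq e-d}}\Bigl\{v\Bigl(\int_{a\Gamma^{p^m}}(x-a)^jx^d\,d\mu_m\Bigr)-\langle j,m\rangle\Bigr\}=\min_{n,j}v(\mu_m(F_{n,j})).
\]
By Lemma \ref{dual}(3), $\mu_m(F_{n,j})$ is $b_{n,j}$ times a scalar whose valuation lies between $0$ and $c$. Hence $s_m\mapsto\mu_m$ is a bijection onto $\mathrm{Hom}_\K(C_m^{[d,e]},M)$, and
\begin{equation}\label{level}
v(s_m)\leq V_m\leq v(s_m)+c.
\end{equation}

Let $m'\geq m$. By \eqref{grid}, a class $s_{m'}$ projects to $s_m$ if and only if the two polynomials agree on $Z_m$. By \S\ref{sec:prep}, this holds if and only if $\mu_{m'}$ restricts to $\mu_m$. We therefore get a bijection $s\mapsto\mu_s$ from all projective systems onto $\mathrm{Hom}_\K(C^{[d,e]},M)$, and it is characterized by \eqref{interp}. Adding $\langle h,m\rangle$ to \eqref{level} and taking the infimum over $m$ gives $v_J(s)\leq v_\DD(\mu_s)\leq v_J(s)+c$. In particular, $J_h^{[d,e]}(M)$ corresponds to $\DD_h^{[d,e]}(\Gamma,M)$.

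Finally, let $g\in\Lambda(\K)$. Since $\kappa$ is multiplicative, $\int\kappa\,d(g*\mu_s)=\kappa(g)\int\kappa\,d\mu_s$. Thus $g*\mu_s=\mu_{gs}$ by \eqref{interp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C}]
Theorem \ref{D} attaches to each $s^{[i]}$ a linear map $C^{[i]}\to M$. Let $\mu$ be their direct sum, defined on $C^{[d,e]}=\bigoplus_iC^{[i]}$. By \eqref{interp}, an element $s$ projects to all the $s^{[i]}$ if and only if $\mu_s=\mu$. By Theorem \ref{D}, it is enough to prove that $v_\DD(\mu)\geq-\eta$.

Fix $m$, and replace each $\tilde s_m^{[i]}$ by its $m$-reduced representative modulo $(\Omega_m^{[d,e]})$. This operation is linear, does not decrease valuations, and preserves the class modulo $(\Omega_m^{[i]})$. So we may assume that the lifts are polynomials. On $C_m^{[i]}$, the map $\mu$ is then integration against $\tilde s_m^{[i]}$. Binomial inversion gives $\tilde s_m^{[d+i]}=\sum_{0\leq l\leq i}\binom il\theta_{m,l}$. For $U=a\Gamma^{p^m}$ and $0\leq j\leq e-d$, the identity $\binom ji\binom il=\binom jl\binom{j-l}{i-l}$ yields
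\begin{align*}
\int_U(x-a)^jx^d\,d\mu&=\sum_{0\leq i\leq j}\binom ji(-a)^{j-i}\int_Ux^{d+i}\,d\tilde s_m^{[d+i]}\\
&=\sum_{0\leq l\leq j}\binom jl\int_U(x-a)^{j-l}x^{d+l}\,d\theta_{m,l}.
\end{align*}
The term indexed by $l$ has valuation at least $\langle j-l,m\rangle+v(\theta_{m,l})\geq\langle j-h,m\rangle-\eta$, as required.
\end{proof}

\begin{rem}\label{sharp}
Suppose that $h_t\geq c$ for all $t$. Form the polynomial $E_{0,e-d}$ at level $0$, and let $s$ be the system of its classes. Then $v_J(s)=0$. We have $V_0=c$ by Lemma \ref{dual}(3), and $V_m+\langle h,m\rangle\geq c$ for $m\neq0$. Hence $v_\DD(\mu_s)=v_J(s)+c$.
\end{rem}

\section{Proof of the main results over a deformation space}\label{sec:def}

Let $\mathbf I$ be an integral domain which is a finite free extension of $\OK[[X]]$, with basis $\xi_1,\dots,\xi_N$. An \emph{arithmetic specialization} of $\mathbf I$ is a continuous $\OK$-algebra homomorphism $\kappa:\mathbf I\to\overline\K$ whose restriction to $\OK[[X]]$ is given by an arithmetic character. Its weight and level are those of that character.

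After applying $\otimes_{\OK[[X]]}\mathbf I$ to any of the modules above, we can write each element uniquely as $f=\sum_if_i\otimes\xi_i$. We define its valuation as the least valuation of the $f_i$, and we put $\kappa(f)=\sum_i\kappa(f_i)\kappa(\xi_i)$. Here $\kappa(f_i)$ means $\int_\Gamma\kappa\,df_i$ if $f_i$ is a distribution.

\begin{thm}
\begin{enumerate}
\item Suppose that $e-d\geq\lfloor h\rfloor$. An element of $\HH_h(M)\otimes\mathbf I$ or of $\DD_h^{[d,e]}(\Gamma,M)\otimes\mathbf I$ is zero if it is killed by every arithmetic specialization of weight in $[d,e]$.
\item Theorem \ref{B} and Proposition \ref{C} hold after tensoring with $\mathbf I$, with the same constants.
\item Suppose that $e-d\geq\lfloor h\rfloor$. There is a unique $\mathbf I\otimes_{\OK}\K$-linear isomorphism $J_h^{[d,e]}(M)\otimes\mathbf I\to\DD_h^{[d,e]}(\Gamma,M)\otimes\mathbf I$, $s\mapsto\mu_s$, such that $\kappa(\mu_s)=\kappa(\tilde s_m)$ for every $m$ and every arithmetic specialization $\kappa$ of level $m$ and weight in $[d,e]$. It satisfies the inequalities of Theorem \ref{D}.
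\end{enumerate}
\end{thm}

\begin{proof}
Part (2), and all of (3) except uniqueness, follow by applying \S\ref{sec:main} to each coordinate. Uniqueness in (3) follows from (1). Theorems \ref{B} and \ref{D} identify the two modules in (1) compatibly with specializations. So it suffices to treat $f=\sum f_i\otimes\xi_i\in\HH_h(M)\otimes\mathbf I$.

As in \cite[\S5]{FO}, we use the discriminant $\delta=\det(\mathrm{Tr}(\xi_i\xi_j))\in\OK[[X]]$. It is non-zero because $\mathbf I$ is a domain of characteristic zero. Let $z\in\bigcup_mZ_m$ with $\delta(z)\neq0$. The fiber $\mathbf I\otimes_{\OK[[X]],z}\overline\K$ has a non-degenerate trace form, so it is isomorphic to $\overline\K^N$. Its projections give arithmetic specializations $\kappa_1,\dots,\kappa_N$ above $z$ for which the matrix $(\kappa_j(\xi_i))$ is invertible. Hence $f_i(z)=0$ for all $i$.

Thus $\delta f_i$ vanishes on all of $\bigcup_mZ_m$, and $\delta f_i=0$ by Theorem \ref{A}. Comparing the lexicographically lowest terms gives $f_i=0$.
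\end{proof}

\end{document}
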